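# Extreme Kaluza-Klein Black Holes from Smooth Waves of Kaluza-Klein States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive Kaluza-Klein states have been identified with extreme black holes by comparing masses and charges. We derive the black holes from the states, using only the nonlinear vacuum Einstein equations. For any wave packet of level $n$ states, however strong its gravitational potential, we construct for large $n$ a smooth Ricci-flat spacetime which lasts for a time of order $n$. To leading order the packet obeys the *free* Schrödinger equation and the metric has the extreme form. Consequently every multi-centre extreme Kaluza-Klein black hole is a limit of smooth, source-free solutions which start almost flat and become almost flat again. With six or more noncompact space dimensions these solutions exist for all time and are causally geodesically complete.

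## 1. The black hole idea

A graviton running round a small circle looks, from four dimensions, like a particle whose mass equals its charge. The extreme Kaluza-Klein black hole has the same property. In 1994 Duff [1], reporting on work with Rahmfeld [2], argued that the two are the same object. The evidence was the agreement of masses, charges and supersymmetries for the $N_R=1/2$, $N_L=1$ heterotic string multiplets of maximum spin one. Two questions were left open: whether the interactions agree, and what happens to the multiplets of higher spin.

Further comparisons followed, of scattering amplitudes [3,4], of dipole moments [5] and, for excited strings, of entropy [6]. Black holes were also matched to string sources [4,7], and smooth geometries were found for the two-charge system in higher dimensions [8].

There is a more direct question to ask. Kaluza-Klein gravitons are Fourier modes of the metric, so a large coherent collection of them should be a smooth solution of $R_{\mu\nu}=0$ with no source at all. Do such solutions exist, and do they reproduce the black hole?

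Formally one expects so. Short gravitational waves gravitate like null dust [9], parallel beams of null dust do not attract one another [10], and clouds of extremally charged dust can imitate extreme black holes [11].

The available theorems do not reach this situation. The stability theorems for the Kaluza-Klein vacuum [12] require small fields. High-frequency vacuum solutions converging to null dust were constructed by Huneau and Luk [13] and by Touati [14] for small data on a fixed time interval, and by Luk and Rodnianski [15] for large data in local regions. We need an arbitrarily large potential on a complete slice, for a time which grows with the frequency. The nearest result in spirit is that of Kehle and Unger [16], who obtained extreme Reissner-Nordström black holes as limits of dispersing solutions, using charged Vlasov matter and spherical symmetry.

We shall construct the required solutions in pure gravity, without spherical symmetry. Theorem 1, in section 2, describes the evolution of an arbitrary packet and is proved in sections 3 to 7. The black holes are obtained in section 8.

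The main tool is the boost which Seiberg and Sen used to relate spacelike and lightlike circles [17]. The Schrödinger time scale is that of diffractive geometric optics [18]. The use of a slowly varying approximate solution of high order follows [19], and the global argument uses the $L^p$ method of Klainerman and Ponce [20].

## 2. The wave packet

Spacetime is $\mathbb R_t\times\mathbb R^d_x\times S^1_y\times T^{D-d-2}$, with $y\sim y+2\pi$. The torus may be absent, and no field depends on its coordinates. Indices $i,j$ run over the $D-2$ directions of $\mathbb R^d\times T^{D-d-2}$. We write $r=|x|$, $\langle r\rangle=(1+r^2)^{1/2}$, and $\Delta$ for the Laplacian of $\mathbb R^d$. With $u=t-y$, put

$$
\eta=-2\,dt\,du+du^2+dx^idx^i,\qquad g[H]=\eta+H\,du^2 . \tag{1}
$$

The multi-centre extreme black hole is $g[H_\bullet]$, where

$$
H_\bullet=\sum_I\frac{c_I}{|x-x_I|^{d-2}},\qquad c_I>0, \tag{2}
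$$

and the sum is finite. For $d=3$ its four-dimensional Einstein metric is $-(1+H_\bullet)^{-1/2}dt^2+(1+H_\bullet)^{1/2}dx^2$. With one centre this is the extreme solution of [1] in an isotropic radial coordinate. The masses are $M_I=c_I/4G$. We measure charge as momentum along $y$, so that extremality means $Q=M$.

A *profile* is a real, smooth, symmetric, traceless tensor $A^0_{ij}(\theta,x)$ which is $2\pi$-periodic in $\theta$, has zero $\theta$-average, and is Schwartz in $x$ together with all its derivatives. A bar will denote the $\theta$-average and a tilde the remaining, oscillating part. Define $A(\tau,\theta,x)$, with $\bar A=0$, and the decaying function $H(\tau,x)\ge0$ by

$$
2\,\partial_\tau\partial_\theta A=\Delta A,\qquad A|_{\tau=0}=A^0,\qquad -\Delta H=\tfrac12\,\overline{\partial_\theta A_{ij}\,\partial_\theta A_{ij}} . \tag{3}
$$

With $\tau=t/n$ and $\theta=nu$, the coefficient of $e^{-im\theta}$ in $A$ obeys the free Schrödinger equation for mass $mn$.

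**Theorem 1.** *Let $d=3$ or $d\ge6$. Take any profile and any $T>0$. For all sufficiently large integers $n$ there is a smooth Ricci-flat metric $g_n$ on the whole region $|t|\le nT$ such that*

$$
g_n=g[H(t/n,x)]+\frac1n\,A_{ij}(t/n,nu,x)\,dx^idx^j+O(n^{-1/2}). \tag{4}
$$

*The error bound holds uniformly for the components and their first derivatives in the coordinates $(t,u,x^i)$. The surfaces of constant $t$ are complete spacelike Cauchy surfaces, on which $g_n-\eta\in L^6$ and $\partial g_n\in L^2$. Moreover:*

*(i) If $d=3$, the ADM energy and the charge of the data at $t=0$ both converge to*

$$
M=\frac1{32\pi G}\int\overline{|\partial_\theta A^0|^2}\;d^3x .
$$

*(ii) If $d\ge6$, then $g_n$ is defined and Ricci-flat for all $t$, and is causally geodesically complete to the past and future. Also $|g_n-\eta|+|\partial g_n|\le C\langle t/n\rangle^{-5/4}$, with $C$ independent of $n$.*

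There is no smallness condition on $A^0$ or $H$. The $u$-derivative of the second term in (4) is of order one, so that term is not absorbed by the error.

To prove the theorem, set $\lambda=1/n$ and use the boosted coordinates $\tau=\lambda t$, $\theta=u/\lambda$. All fields will be $2\pi$-periodic in $\theta$. The flat metric and its wave operator become

$$
\eta=\eta_0+\lambda^2d\theta^2,\qquad \eta_0=-2\,d\tau\,d\theta+dx^idx^i,\qquad P=-\lambda^2\partial_\tau^2-2\partial_\tau\partial_\theta+\Delta . \tag{5}
$$

The large term $H\,du^2$ is now $\lambda^2H\,d\theta^2$, so perturbation theory becomes possible. The price is that the slices are nearly null, and the usual hyperbolic estimates degenerate as $\lambda\to0$.

We use boosted coordinates unless we say otherwise. Indices $\mu,\nu$ run over all directions, and $a,b$ over all except the time direction. The symbol $\partial^\alpha$ includes $\tau$-derivatives, and $\|\cdot\|_p$ is the $L^p$ norm in $(\theta,x)$ at fixed $\tau$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\lambda$. The operator $\partial_\theta^{-1}$ acts on functions of zero average.

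## 3. The flat propagator

We need a class $\mathcal X$ of fields, a class $\mathcal Y$ of sources and a weight $\beta(\tau)$. The members of the classes are families indexed by $\lambda$, and the bounds below are required for every $\alpha$.

*For $d=3$* we work on a bounded $\tau$-interval and put $\beta=1$. Let $\mathcal S$ consist of the families which, with all their derivatives, are uniformly Schwartz in $x$. Then $f\in\mathcal X$ means that $\tilde f\in\mathcal S$ and

$$
|\partial^\alpha\bar f|\lesssim\langle r\rangle^{-1}\langle\lambda r\rangle^{-\min(|\alpha|,2)},\qquad |\nabla_x\partial^\alpha\bar f|\lesssim\langle r\rangle^{-2}. \tag{6}
$$

Likewise $S\in\mathcal Y$ means that $\tilde S\in\mathcal S$ and $|\partial^\alpha\bar S|\lesssim\langle r\rangle^{-7/2}$.

*For $d\ge6$* we work on all of $\mathbb R_\tau$ and put $\beta=\langle\tau\rangle^{-5/4}$. The conditions are

$$
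\mathcal X:\quad \|\partial^\alpha f\|_4\lesssim\beta,\quad \|\partial^\alpha f\|_2\lesssim\lambda^{-1/2};\qquad\qquad \mathcal Y:\quad \|\partial^\alpha S\|_{4/3}\lesssim\beta . \tag{7}
$$

**Lemma 1.** *Let $S^{\mu\nu}\in\mathcal Y$ be symmetric, with $\partial_\mu S^{\mu\nu}=0$. There is a symmetric $w^{\mu\nu}\in\mathcal X$ with*

$$
Pw=S,\qquad \partial_\mu w^{\mu\nu}=0,\qquad \bar w=\Delta^{-1}\bar S+O(\lambda), \tag{8}
$$

*the last relation holding uniformly with all derivatives. For $d=3$, a source on $[-T'-1,T]$ gives a solution on $[-T',T]$.*

*For $d\ge6$, $w=P^{-1}S$ is the retarded solution. There is an integer $\ell_0$ such that, whether or not $S$ is conserved,*

$$
\beta(\tau)^{-1}\|P^{-1}S(\tau)\|_4+\lambda^{1/2}\|P^{-1}S(\tau)\|_2\lesssim\sup_{\tau'\le\tau}\ \beta(\tau')^{-1}\sum_{|\alpha|\le\ell_0}\|\partial^\alpha S(\tau')\|_{4/3}. \tag{9}
$$

*Proof.* On the mode $e^{im\theta+i\xi\cdot x}$, with $m\ne0$, the frequencies of $P$ are

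$$
\omega_\pm=\frac{m\pm\Omega}{\lambda^2},\qquad \Omega=(m^2+\lambda^2|\xi|^2)^{1/2}.
$$

The retarded kernel is $(e^{-i\omega_+\tau}-e^{-i\omega_-\tau})/2i\Omega$ for $\tau>0$.

*The case $d=3$, oscillating part.* Let $\chi(\tau)$ vanish for $\tau\le -T'-\frac34$ and equal one for $\tau\ge-T'-\frac14$. Multiply by $\chi$ the components of $\tilde S$ which have no $\theta$ index. Then define the components with one, and next with two, $\theta$ indices by solving the conservation law with $\partial_\theta^{-1}$. This gives a conserved source in $\mathcal S$ which vanishes at early times and equals $\tilde S$ for $\tau\ge-T'$.

Take its retarded solution. All derivatives commute with the kernel, so the solution is divergence-free. Since $\nabla_\xi\omega_\pm=\pm\xi/\Omega$, every $\xi$-derivative of the kernel is polynomially bounded for bounded $\tau$, uniformly in $m$ and $\lambda$. Hence the solution lies in $\mathcal S$.

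*The case $d=3$, averaged part.* Multiply $\bar S^{ab}$ by $\chi$. Define the $\tau b$ components, and then the $\tau\tau$ component, by integrating the conservation law from $\tau=-T'$, starting from their given values. The result has the form

$$
S_0(x)+\tau S_1(x)+S_2(\tau,x).
$$

Here $S_2$ vanishes at early times, and the only component of $S_1$ is $S_1^{\tau\tau}=-\partial_iS_0^{i\tau}$. Both $S_0+\tau S_1$ and $S_2$ are conserved, and all terms are $O(\langle r\rangle^{-7/2})$ with their derivatives. Put

$$
\bar w=\Delta^{-1}(S_0+\tau S_1)-\frac1{4\pi}\int\frac{S_2(\tau-\lambda|x-x'|,x')}{|x-x'|}\,d^3x' .
$$

This is a divergence-free solution.

The function $\Delta^{-1}S_0$ is $O(\langle r\rangle^{-1})$, its gradient is $O(\langle r\rangle^{-2})$, and its higher derivatives are $O(\langle r\rangle^{-3})$. As $S_1$ is a derivative of $S_0$, the first term obeys (6).

In the integral all derivatives can be put on $S_2$, and only $|x-x'|\le C/\lambda$ contributes. The integral is therefore $O(\langle r\rangle^{-1})$ everywhere and $O(\lambda^{-2}r^{-7/2})$ for $r\ge2C/\lambda$. This gives the first bound in (6). If instead we take one $x$-derivative at fixed $x'$, we get a kernel of size

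$$
|x-x'|^{-2}+\lambda|x-x'|^{-1}\lesssim|x-x'|^{-2},
$$

which gives the second bound. Finally, removing the retardation changes the integrand by $O(\lambda\langle x'\rangle^{-7/2})$. This proves the last relation in (8).

*The case $d\ge6$.* We use the standard wave and Klein-Gordon decay estimates [21]. For some $\ell$ depending only on $d$,

$$
\Big\|\frac{\sin s|\nabla|}{|\nabla|}f\Big\|_{L^4}\lesssim\langle s\rangle^{-(d-1)/4}\|f\|_{W^{\ell,4/3}},\qquad \|e^{is\sqrt{1-\Delta}}f\|_{L^4}\lesssim|s|^{-d/4}\|f\|_{W^{\ell,4/3}} . \tag{10}
$$

We also use

$$
\int_0^\infty\beta(s)\,\beta(\tau-\lambda s)\,ds\lesssim\beta(\tau),\qquad 0<\lambda\le1 . \tag{11}
$$

This is immediate for $|\tau|\le1$, and on the range $\lambda s\le|\tau|/2$. On the remaining range $\beta(s)\lesssim\lambda^{5/4}\beta(\tau)$, while the other factor has integral $O(\lambda^{-1})$.

For $m\ne0$, apply the second estimate in (10) in the variable $|m|x/\lambda$, with $s=|m|\tau/\lambda^2$. The change of measure contributes $(|m|/\lambda)^{d/2}$, and derivatives contribute powers of $\lambda/|m|\le1$. Thus

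$$
\|e^{-i\omega_\pm\tau}f\|_{L^4}\lesssim(|m|/|\tau|)^{d/4}\|f\|_{W^{\ell,4/3}}, \tag{12}
$$

uniformly in $\lambda$. For $|\tau|\le1$ we use unitarity and Sobolev embedding instead. The operator $\Omega^{-1}$ is uniformly bounded on every $L^p$, and powers of $m$ cost only $\theta$-derivatives. So (11), with $\lambda=1$, gives the $L^4$ part of (9) for the oscillating modes. Their $L^2$ part follows from unitarity and $\int\beta<\infty$.

The average is

$$
\bar w(\tau)=-\int_0^\infty\frac{\sin s|\nabla|}{|\nabla|}\,\bar S(\tau-\lambda s)\,ds ,
$$

and its $L^4$ bound follows from (10) and (11). Let $\hat S$ be the spatial Fourier transform of $\bar S$. The transform of $\bar w$ is bounded by $(\lambda|\xi|)^{-1}\int_{-\infty}^\tau|\hat S|$. After an integration by parts it is also bounded by $2|\xi|^{-2}\int_{-\infty}^\tau|\partial_\tau\hat S|$. The geometric mean of these two multipliers is a constant times $\lambda^{-1/2}|\xi|^{-3/2}$. Since $L^{4/3}\cap L^2\subset\dot H^{-3/2}$ for $d\ge6$, this completes (9).

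Derivatives commute with $P^{-1}$, so $w\in\mathcal X$ and $w$ is divergence-free. Lastly,

$$
\bar w-\Delta^{-1}\bar S=\lambda^2\Delta^{-1}\partial_\tau^2\bar w=O(\lambda^{3/2}),
$$

because $\Delta^{-1}$ maps $L^2\cap L^\infty$ to $L^\infty$ when $d\ge5$. ∎

## 4. The perturbation series

**Lemma 2.** *For every $N$ there is a metric $\hat g=\eta+\lambda h+\lambda^2k$, with $h,k\in\mathcal X$, defined for $|\tau|\le T$ if $d=3$ and for all $\tau$ if $d\ge6$, with the following properties.*

*(a) $\bar h=0$, $h_{\theta\mu}=0$ and $\partial_\theta k_{\theta\mu}=0$.*

*(b) On bounded $\tau$-intervals, $h_{ij}=A_{ij}+O(\lambda^2)$ and $k_{\theta\theta}=H+O(\lambda^{1/2})$, with all derivatives.*

*(c) For every $\alpha$, $|\partial^\alpha\mathrm{Ric}(\hat g)|\lesssim\lambda^N\langle r\rangle^{-7/2}$ if $d=3$, and $\|\partial^\alpha\mathrm{Ric}(\hat g)\|_{4/3}\lesssim\lambda^N\beta$ if $d\ge6$.*

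*Proof.* Keep $\lambda$ fixed in $\eta$, and expand the Einstein tensor of $\eta+\sum_j\epsilon^jh_j$ in an independent parameter $\epsilon$. The equation at order $j$ is

$$
G'(h_j)+\mathcal N_j=0 .
$$

Here $G'$ is the linearized Einstein operator. The term $\mathcal N_j$ is a sum of monomials in $h_{j_1},\dots,h_{j_p}$, with $p\ge2$ and $\sum j_l=j$, each carrying two derivatives in total. If the lower equations hold, the Bianchi identity shows that $\mathcal N_j$ is exactly conserved, indices being raised with $\eta$. If $w$ is divergence-free and $h_j=w-\eta\,\mathrm{tr}\,w/(D-2)$, then $G'(h_j)=-\frac12Pw$.

At each order we shall also add $\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu$ to $h_j$, where

$$
\zeta_\theta=-\tfrac12\partial_\theta^{-1}\tilde h_{j\,\theta\theta},\qquad \zeta_\mu=-\partial_\theta^{-1}(\tilde h_{j\,\theta\mu}+\partial_\mu\zeta_\theta)\quad(\mu\ne\theta). \tag{13}
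$$

This removes the oscillating part of $h_{j\,\theta\mu}$. It preserves $G'(h_j)$, the average of $h_j$ and the class $\mathcal X$.

*First order.* Let $A^\lambda$ be the solution of $PA^\lambda=0$ which starts from $A^0$ and uses in each mode only the slow frequency

$$
\omega=-\frac{|\xi|^2}{m+\mathrm{sgn}(m)\,\Omega}.
$$

On bounded intervals $A^\lambda\in\mathcal S$ and $A^\lambda-A\in\lambda^2\mathcal S$. For $d\ge6$, (12) shows that $A^\lambda\in\mathcal X$, and all its derivatives are bounded in $L^2$ without the factor $\lambda^{-1/2}$. Set

$$
w^{\tau\mu}=0,\qquad w^{ij}=A^\lambda_{ij},\qquad w^{\theta j}=-\partial_\theta^{-1}\partial_iA^\lambda_{ij},\qquad w^{\theta\theta}=\partial_\theta^{-2}\partial_i\partial_jA^\lambda_{ij}.
$$

This is divergence-free and satisfies $Pw=0$. By (5), both $\mathrm{tr}\,w=\lambda^2w^{\theta\theta}$ and $w_{\theta\mu}$ are $O(\lambda^2)$. Trace reversal and (13) therefore give a linearized solution $h=h_1$ with the properties claimed in (a) and (b).

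*Higher orders.* A monomial of degree at least two in elements of $\mathcal X$, with two derivatives in total, lies in $\lambda^{-3/2}\mathcal Y$. For $d=3$ this follows from

$$
\langle r\rangle^{-2}\langle\lambda r\rangle^{-2}\le\lambda^{-3/2}\langle r\rangle^{-7/2},
$$

and for $d\ge6$ from $L^2\cdot L^4\subset L^{4/3}$ and Sobolev embedding. If one factor is $h_1$ or a derivative of it, the monomial lies in $\mathcal Y$ itself.

Define $h_j$ by Lemma 1 with $S=2\mathcal N_j$, followed by trace reversal and (13). For $d=3$ we begin on $[-T-J,T]$, where $J$ is the final order. Then $h_2,h_3\in\mathcal X$, and by induction

$$
h_j\in\lambda^{-3(j-2)/4}\mathcal X\qquad(j\ge2). \tag{14}
$$

Indeed, a monomial containing $h_1$ loses the exponent $\frac34\sum\max(j_l-2,0)\le\frac34(j-2)$. Any other monomial loses $\frac34(j-2p)+\frac32\le\frac34(j-2)$.

Put $\hat g=\eta+\sum_{j\le J}\lambda^jh_j$. Then $k-h_2\in\lambda^{1/2}\mathcal X$, and (a) holds.

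For (c), write $\lambda^jh_j=(\lambda^{1/4})^jh_j'$ with $h_j'\in\mathcal X$. The Einstein tensor of $\eta+\sum\epsilon^jh'_j$ vanishes through order $J$ in $\epsilon$. Its $(J+1)$st $\epsilon$-derivative contains no linear terms. By Taylor's theorem at $\epsilon=\lambda^{1/4}$ and the product rule just given, (c) holds with $N=(J+1)/4-3/2$.

*The potential.* It remains to find $\bar h_{2\,\theta\theta}$. In the metric $\eta_0+\epsilon h_1$ the vector $\partial_\theta=-\nabla\tau$ is null and geodesic. With $\gamma_{ij}=\delta_{ij}+\epsilon h_{1\,ij}$, the Raychaudhuri equation gives

$$
R_{\theta\theta}=-\tfrac12\partial_\theta^2\log\det\gamma-\tfrac14\mathrm{tr}\,(\gamma^{-1}\partial_\theta\gamma)^2 .
$$

The first term averages to zero. Replacing $\eta_0$ by $\eta$ changes the second-order coefficient by an element of $\lambda^2\mathcal S$. So does passing to the Einstein tensor, since $\eta_{\theta\theta}=\lambda^2$. Hence

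$$
2\,\overline{\mathcal N}_{2\,\theta\theta}+\tfrac12\overline{|\partial_\theta A|^2}\in\lambda^2\mathcal S .
$$

By (3) and (8), $\bar h_{2\,\theta\theta}=H+O(\lambda)$, which completes (b). ∎

Now return for a moment to the coordinates $(t,u,x^i)$. Each lower $\tau$ index and each $\tau$-derivative acquires a factor $\lambda$. Each lower $\theta$ index and each $\theta$-derivative acquires a factor $\lambda^{-1}$. By (a), the components of $\hat g-\eta$ with a $\theta$ index come only from $\lambda^2k$ and do not depend on $\theta$. So (b) gives, for $|\tau|\le T$,

$$
\hat g=g[H]+\lambda A_{ij}\,dx^idx^j+\rho,\qquad |\rho|+|\partial\rho|\lesssim\lambda^{1/2}. \tag{15}
$$

For $d\ge6$ the same count gives $|\hat g-\eta|+|\partial\hat g|\lesssim\beta$ at all times. To obtain (4), it is therefore enough to find an exact solution within $O(\lambda^4\beta)$ of $\hat g$ in the boosted $C^1$ norm.

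## 5. The energy inequality

Call $V$ a *coefficient* if it is a finite sum of elements of $\mathcal X$, each multiplied by a function uniformly bounded with all its derivatives. Then

$$
\sup|\partial^\alpha V|\lesssim\beta,\qquad \|(\partial^\alpha V)f\|_2\lesssim\beta\,\|\nabla_xf\|_2 \tag{16}
$$

for decaying $f$. The second bound is Hardy's inequality for $d=3$. For $d\ge6$ it is Sobolev's inequality, since $\partial^\alpha V$ has norm $O(\beta)$ in $L^\infty_\theta L^d_x$.

All components of $\hat g^{\mu\nu}-\eta^{\mu\nu}$ are $\lambda$ times coefficients. Because $h_{\theta\mu}=0$, those with a $\tau$ index are smaller:

$$
\hat g^{\tau\mu}-\eta^{\tau\mu}=\lambda^2\times\text{coefficient},\qquad \hat g^{\tau\tau}=-\lambda^2\big(1+k_{\theta\theta}+O(\lambda)\big). \tag{17}
$$

For small $\lambda$ we have $k_{\theta\theta}\ge-\frac14$ everywhere. On bounded intervals this follows from (b) and $H\ge0$. For $d\ge6$ and large $|\tau|$ it follows from decay. So the slices are spacelike.

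Write $g=\hat g+\delta$, and let $\Gamma$ be the $g$-trace of the difference between the connections of $g$ and $\hat g$. The reduced Einstein equation $R_{\mu\nu}(g)=\nabla_{(\mu}\Gamma_{\nu)}$ has the standard form

$$
g^{\mu\nu}\partial_\mu\partial_\nu\delta+F_1[\partial\hat g,\partial\delta]+F_2[\partial\delta,\partial\delta]+F_3[\partial^2\hat g,\delta]+F_4[\partial\hat g,\partial\hat g,\delta]=2\,\mathrm{Ric}(\hat g).
$$

The $F_l$ are multilinear in the displayed arguments and depend smoothly on $(g,\hat g)$.

One term is too large for our purposes. The linear terms containing $\partial_\tau\delta$ are $(\lambda B'+\lambda^2V)\partial_\tau\delta$, where $V$ is a coefficient and the matrix $B'$ is obtained by evaluating $F_1$ at $(\eta_0,\eta_0)$ on $\partial h$. Estimated directly, $\lambda B'$ would allow growth like $e^{C\tau/\lambda}$.

However, $B'$ is linear in $\partial h$ with constant coefficients, so it has zero average. Put

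$$
\delta=(1+\lambda B)\psi,\qquad B=\tfrac12\partial_\theta^{-1}B' .
$$

The principal part then produces $2\lambda\hat g^{\mu\tau}(\partial_\mu B)\partial_\tau\psi$. By (5) and (17) this cancels $\lambda B'\partial_\tau\psi$ up to order $\lambda^2$. Multiplying by $(1+\lambda B)^{-1}$, we obtain

$$
g^{\mu\nu}\partial_\mu\partial_\nu\psi=\lambda^2V^\tau\partial_\tau\psi+\lambda V^a\partial_a\psi+\lambda V\psi+\mathcal Q+\mathcal R . \tag{18}
$$

The $V$'s are coefficients, and the source $\mathcal R$ obeys the bounds of Lemma 2(c). Each term of $\mathcal Q$ is a product of three factors:

- a function of position and $\psi$ with bounded derivatives;
- either $\psi$ or $\partial\psi$;
- either $\partial\psi$ or a coefficient times $\psi$.

Suppose that $|\psi|\lesssim\lambda^3$. Then $g^{\tau\tau}=-\lambda^2\Lambda$ with $\frac12\le\Lambda\lesssim1$. The energy density of a function $f$ associated with the vector $X=\partial_\tau+\partial_\theta$ is

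$$
\begin{aligned}
e(f)&=-(Xf)\,g^{\tau\mu}\partial_\mu f+\tfrac12g^{\mu\nu}\partial_\mu f\,\partial_\nu f\\
&=\tfrac12\lambda^2\Lambda(\partial_\tau f)^2+\lambda^2\Lambda\,\partial_\tau f\,\partial_\theta f-\partial_\theta f\,g^{\tau a}\partial_af+\tfrac12g^{ab}\partial_af\,\partial_bf .
\end{aligned}
$$

Since $g^{\mu\nu}=\eta_0^{\mu\nu}+O(\lambda)$, it follows that

$$
e(f)\ \simeq\ \lambda^2(\partial_\tau f)^2+(\partial_\theta f)^2+|\nabla_xf|^2 \tag{19}
$$

uniformly in $\lambda$. Summing over components, define

$$
E_s(\tau)^2=\sum_{|\alpha|\le s}\int e(\partial^\alpha\psi)\,d\theta\,dx,\qquad Z_s(\tau)=\sum_{|\alpha|\le s/2+2}\sup_{\theta,x}|\partial^\alpha\psi| .
$$

**Lemma 3.** *If $\psi$ solves (18), $|\psi|\lesssim\lambda^3$ and $Z_s$ is bounded, then*

$$
\Big|\frac{dE_s}{d\tau}\Big|\le C\big(\beta+\lambda^{-2}Z_s\big)E_s+C\lambda^{N-1}\beta . \tag{20}
$$

*The constant may depend on $s$, $N$ and the bound for $Z_s$, but not on $\lambda$.*

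*Proof.* Integrate over a slice the identity

$$
\begin{aligned}
(Xf)\,g^{\mu\nu}\partial_\mu\partial_\nu f={}&\partial_\mu\big(g^{\mu\nu}\partial_\nu f\,Xf\big)-\tfrac12X\big(g^{\mu\nu}\partial_\mu f\,\partial_\nu f\big)\\
&-(\partial_\mu g^{\mu\nu})\,\partial_\nu f\,Xf+\tfrac12(Xg^{\mu\nu})\,\partial_\mu f\,\partial_\nu f .
\end{aligned}
$$

The first line on the right gives $-\frac{d}{d\tau}\int e(f)$.

In the second line, (17) shows that $\hat g$ multiplies $(\partial_\tau f)^2$ by $O(\lambda^2\beta)$. It multiplies every other product by $O(\lambda\beta)$, and each of those contains a factor $\partial_af$. By (19) these terms are $O(\beta\,e(f))$. The terms coming from $g-\hat g$ are $O(\lambda^{-2}Z_s\,e(f))$.

Now take $f=\partial^\alpha\psi$ with $|\alpha|\le s$. Since $\|Xf\|_2\lesssim\lambda^{-1}E_s$, it remains to show that

$$
\|g^{\mu\nu}\partial_\mu\partial_\nu\partial^\alpha\psi\|_2\lesssim\lambda\beta E_s+\lambda^{-1}Z_sE_s+\lambda^N\beta .
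$$

Differentiate (18). The linear terms on its right, and the commutator with $\hat g^{\mu\nu}\partial_\mu\partial_\nu$, are coefficients multiplying

$$
\lambda^2\partial_\tau\partial^{\alpha'}\psi,\qquad \lambda\,\partial_a\partial^{\alpha'}\psi,\qquad\text{or}\qquad \lambda\,\partial^{\alpha'}\psi,\qquad |\alpha'|\le s .
$$

For the $\tau\tau$ part of the commutator we have used (17) again. By (16) and (19), each has norm $O(\lambda\beta E_s)$.

In a nonlinear term, put the most highly differentiated factor of $\psi$ in $L^2$, where it is $O(\lambda^{-1}E_s)$. The other factors carry at most $s/2+1$ derivatives and are bounded by $Z_s$. If no factor of $\psi$ is differentiated, the term contains a coefficient and (16) applies. The source is bounded by Lemma 2(c). ∎

## 6. Four dimensions

Let $d=3$. We first correct the data of $\hat g$ at $t=0$ so that they satisfy the constraints exactly. We use the conformal method, as Touati did for small high-frequency data [14].

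For this step we work in the coordinates $(t,u,x^i)$, on the circle of length $2\pi$. Exponents denoted by $C$ may depend on the number of derivatives taken, but never on $N$. From (6) and (15),

$$
|\partial\hat g|\lesssim\langle r\rangle^{-2},\qquad |\partial\rho|\lesssim\min(\lambda^{1/2},\langle r\rangle^{-2}),\qquad |\partial^\alpha\hat g|\lesssim\lambda^{-C}\langle r\rangle^{-3}\quad(|\alpha|\ge2). \tag{21}
$$

Here we used $\partial_\tau H=O(\langle r\rangle^{-2})$, which holds because (3) conserves $\int\overline{|\partial_\theta A|^2}$.

Let $\gamma$ now be the induced metric of the slice, whose dimension is $q=D-1$. It converges uniformly to

$$
\gamma_0=(1+H)\,du^2+dx^idx^i .
$$

Let $K$ be the second fundamental form, $\kappa$ its trace and $\sigma$ its trace-free part. The tensor $K$ is linear in $\partial\hat g$. Up to an error $O(\min(\lambda^{1/2},\langle r\rangle^{-2}))$, it consists of $K_{ui}\propto\partial_iH$ and $K_{ij}\propto\partial_\theta A_{ij}$. Both pieces are traceless, so

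$$
\sup\,\langle r\rangle|\kappa|\longrightarrow0\qquad(\lambda\to0). \tag{22}
$$

Let $L_\gamma W$ be the trace-free part of the Lie derivative of $\gamma$ along $W$. We seek data of the form

$$
\gamma'=\phi^{4/(q-2)}\gamma,\qquad K'=\phi^{-2}(\sigma+L_\gamma W)+\frac\kappa q\,\gamma' .
$$

With $p=2q/(q-2)$, $c=(q-1)/q$ and $c'=4(q-1)/(q-2)$, the constraints read

$$
-c'\Delta_\gamma\phi+R_\gamma\phi=|\sigma+L_\gamma W|^2\phi^{-p-1}-c\kappa^2\phi^{p-1},\qquad \mathrm{div}(\sigma+L_\gamma W)=c\,\phi^p\,d\kappa .
$$

The errors

$$
\Phi_0=R_\gamma-|\sigma|^2+c\kappa^2,\qquad \Phi_1=\mathrm{div}\,\sigma-c\,d\kappa
$$

are $O(\lambda^{N-C}\langle r\rangle^{-7/2})$ with their derivatives, by Lemma 2(c). Putting $\phi=1+f$, we must solve

$$
\mathcal D(f,W)=-\big(\Phi_0(1+f),\ \Phi_1\big)+\text{quadratic terms}, \tag{23}
$$

where

$$
\mathcal D(f,W)=\Big(-c'\Delta_\gamma f+\big[(p+2)|\sigma|^2+(p-2)c\kappa^2\big]f-2\sigma\cdot L_\gamma W,\ \ \mathrm{div}\,L_\gamma W-cp\,f\,d\kappa\Big).
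$$

Let $\dot H^1$ be the completion of the compactly supported fields in the norm $\|\partial\,\cdot\,\|_2$, and let $\dot H^{-1}$ be its dual. Hardy's inequality gives $\|f/\langle r\rangle\|_2\lesssim\|\partial f\|_2$.

**Lemma 4.** *For small $\lambda$, the operator $\mathcal D:\dot H^1\to\dot H^{-1}$ has a uniformly bounded inverse.*

*Proof.* We first show that $\|\partial W\|_2\lesssim\|L_\gamma W\|_2$ uniformly. If not, there are $\lambda\to0$ and $W_\lambda$ with $\|\partial W_\lambda\|_2=1$ and $\|L_\gamma W_\lambda\|_2\to0$. Pass to a subsequence with weak limit $W$. Then $\langle r\rangle^{-3/2}W_\lambda$ converges strongly in $L^2$. By (21) and Hardy's inequality,

$$
L_\gamma W_\lambda=L_{\gamma_0}W_\lambda+W_\lambda^u\,(\partial_\theta A^0)(u/\lambda,x)+o(1)\qquad\text{in }L^2. \tag{24}
$$

The middle term tends weakly to zero, because $\partial_\theta A^0$ has zero average. Hence $L_{\gamma_0}W=0$.

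The $\mathbb R^3$ block of this equation says that, for almost every $u$, the $\mathbb R^3$ components of $W$ form a conformal Killing field of flat space. Such a field is polynomial, and it lies in $L^6$, so it vanishes. The mixed components then say that the remaining components of $W$ are independent of $x$, so they vanish too.

Thus $W=0$. The middle term of (24) now tends to zero strongly, so $L_{\gamma_0}W_\lambda\to0$ in $L^2$. But integration by parts, with $\mathrm{Ric}(\gamma_0)=O(\langle r\rangle^{-3})$, gives

$$
\|\partial W_\lambda\|_2\lesssim\|L_{\gamma_0}W_\lambda\|_2+\|\langle r\rangle^{-3/2}W_\lambda\|_2\longrightarrow0,
$$

a contradiction.

By the Lax-Milgram theorem, $\mathrm{div}\,L_\gamma$ is uniformly invertible. So is the scalar operator, whose potential is nonnegative and $O(\langle r\rangle^{-4})$. The coupling $\sigma\cdot L_\gamma W$ is bounded, by Hardy's inequality. Without the term $f\,d\kappa$, the operator $\mathcal D$ is therefore triangular and uniformly invertible. That term is a small perturbation, since by (22)

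$$
\Big|\int f\,W'\cdot d\kappa\Big|=\Big|\int\kappa\,\mathrm{div}(fW')\Big|\le o(1)\,\|\partial f\|_2\|\partial W'\|_2
$$

for every $W'\in\dot H^1$. ∎

Fix a large $\ell$. Differentiating the equation, and applying Lemma 4 and (21) inductively, we find

$$
\|\partial(f,W)\|_{H^\ell}\lesssim\lambda^{-C}\,\|\mathcal D(f,W)\|_{L^{6/5}\cap H^{\ell-1}} .
$$

We have used $L^{6/5}\cap L^2\subset\dot H^{-1}$, which follows from Sobolev's inequality for the $u$-average and Poincaré's inequality for the rest. The norm on the left also controls $(f,W)$ in $L^6\cap L^\infty$.

The quadratic terms in (23) are smooth functions of $f$ multiplying

$$
|L_\gamma W|^2,\qquad f\,\sigma\cdot L_\gamma W,\qquad f^2|\sigma|^2,\qquad f^2\kappa^2,\qquad f^2\,d\kappa .
$$

By Hölder's inequality and (21) they lie in $L^{6/5}\cap H^{\ell-1}$. On a ball of small radius $\varrho$ their Lipschitz constant is $O(\lambda^{-C}\varrho)$. For $N$ large, the contraction principle therefore solves (23), with

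$$
\|\partial(f,W)\|_{H^\ell}\lesssim\lambda^{N-C}.
$$

The solution is smooth by elliptic regularity. By uniqueness it has period $2\pi/n$ in $u$.

We now evolve these data. Give $g$ the same initial lapse and shift as $\hat g$, and choose their time derivatives so that $\Gamma=0$ at $t=0$. Higher time derivatives of $\psi$ are found from (18), at the cost of fixed powers of $\lambda$. Thus $E_{12}(0)\lesssim\lambda^{N-C}$.

Sobolev embedding gives $Z_{12}\lesssim E_{12}$. As long as $E_{12}\le\lambda^4$, Lemma 3 and Gronwall's inequality give $E_{12}\lesssim\lambda^{N-C}$ on $|\tau|\le T$. For $N$ large and $\lambda$ small this improves the assumed bound. By the usual local existence and continuation theorems for quasilinear wave equations, the solution exists and is smooth on all of $|\tau|\le T$.

The Bianchi identity gives

$$
\nabla^\mu\nabla_\mu\Gamma_\nu+R_\nu{}^\mu\Gamma_\mu=0 . \tag{25}
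$$

The constraints imply that the Cauchy data of $\Gamma$ vanish. So $\Gamma=0$ and $g_n=g$ is Ricci-flat. Formula (4) follows from (15), and the statements about the slices follow from the bounds on $\hat g$ and $\psi$.

It remains to prove (i). The constraints express the divergences of the ADM energy and momentum integrands as terms of size $O(|\partial\gamma'|^2+|K'|^2)$. By (21) and the bound on $(f,W)$, the fluxes at infinity differ from those at $r=R$ by $O(1/R)+o(1)$. By (4), as $n\to\infty$ the fluxes at $r=R$ approach those of $g[H(0,\cdot)]$, up to a rapidly decreasing function of $R$. Finally $H\sim4GM/r$ by (3), so both fluxes of $g[H(0,\cdot)]$ tend to $M$ as $R\to\infty$. This proves Theorem 1 for $d=3$.

## 7. Higher-dimensional generalization

For $d\ge6$ the weight $\beta$ is integrable. We can then solve the equations from the infinite past, and the constraints need no separate treatment.

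Take $N\ge6$. In (18) replace $\mathcal R$ by $\chi(\tau+R)\mathcal R$, where $\chi$ is now a smooth step supported in $\tau\ge0$, and let $\psi=0$ for $\tau\le-R$. All the following estimates are independent of $R$. Fix $s$ so large that

$$
s-1-\ell_0-(d+2)\ \ge\ (s+1)/2+2,
$$

and define

$$
Y_s(\tau)=\sup_{\tau'\le\tau}\ \beta(\tau')^{-1}\sum_{|\alpha|\le s-1}\|\partial^\alpha P\psi(\tau')\|_{4/3}.
$$

By (9) and Sobolev embedding,

$$
\|\psi\|_2\lesssim\lambda^{-1/2}Y_s,\qquad Z_{s+1}+\sum_{|\alpha|\le(s+1)/2+2}\|\partial^\alpha\psi\|_4\lesssim\beta\,Y_s . \tag{26}
$$

Suppose that $Y_s\le\lambda^3$ up to some time. Then $\lambda^{-2}Z_s\lesssim\beta$, and Lemma 3 gives

$$
E_s(\tau)\lesssim\lambda^{N-1}\int_{-\infty}^\tau\beta . \tag{27}
$$

Next write $P\psi$ as $(\eta^{\mu\nu}-g^{\mu\nu})\partial_\mu\partial_\nu\psi$ plus the right side of (18), and apply at most $s-1$ derivatives. Every term other than the source is a bounded function times two factors. The first is $\lambda$ times a coefficient, or a low derivative of $\psi$, and is $O((\lambda+Y_s)\beta)$ in $L^4$. The second is $\psi$ or a derivative of order at most $s+1$, and is $O(\lambda^{-1/2}Y_s+\lambda^{-1}E_s)$ in $L^2$. Therefore

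$$
Y_s\lesssim(\lambda+Y_s)\big(\lambda^{-1/2}Y_s+\lambda^{N-2}\big)+\lambda^N . \tag{28}
$$

For small $\lambda$ this gives $Y_s\lesssim\lambda^{N-1}$, which improves the assumption. So the solution exists for all $\tau$, and $Z_s\lesssim\lambda^{N-1}\beta$.

Higher derivatives require no further smallness of $\lambda$. If $Y_s$ is bounded, then $Z_{s+1}$ is integrable by (26), so $E_{s+1}$ is bounded by Lemma 3. The same product estimate then bounds $Y_{s+1}$, and we continue by induction.

Let $R\to\infty$. A subsequence converges smoothly on compact sets to a global solution of (18), which obeys the same bounds.

Now hold $\lambda$ fixed. Equation (25) is a linear homogeneous wave equation for $\Gamma$. Its first-order coefficients are $O(\beta)$, and its zeroth-order coefficients obey (16). The energy identity of Lemma 3 shows that the energy of $\Gamma$ can grow by at most the finite factor $\exp(C_\lambda\int\beta)$. By (27) this energy tends to zero as $\tau\to-\infty$. Hence $\Gamma=0$, and $g_n=g$ is Ricci-flat. Formula (4) and the decay in (ii) follow from the end of section 4.

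For completeness of geodesics, note that at fixed $\lambda$ the metric and its inverse are bounded, and $d\tau$ is uniformly timelike. Along a future-directed causal geodesic every component of the velocity is therefore at most $C_\lambda\dot\tau$. The geodesic equation gives $|\ddot\tau|\le C_\lambda\beta\,\dot\tau^2$, that is,

$$
\Big|\frac{d\log\dot\tau}{d\tau}\Big|\le C_\lambda\,\beta(\tau).
$$

Since $\beta$ is integrable, the velocity stays bounded in both directions, and the geodesic is complete. This finishes the proof of Theorem 1.

## 8. Extreme black holes from Kaluza-Klein states

**Theorem 2.** *Let $d=3$ or $d\ge6$, let $g[H_\bullet]$ be any multi-centre extreme black hole (2), and let $\varepsilon>0$. There are $t_*>1/\varepsilon$ and a smooth Ricci-flat metric $g$ on*

$$
[-t_*,t_*]\times\mathbb R^d\times S^1\times T^{D-d-2}
$$

*with the following properties.*

*(1) It is within $\varepsilon$ of $g[H_\bullet]$ in $C^1$ wherever $|t|\le1/\varepsilon$ and all $|x-x_I|\ge\varepsilon$.*

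*(2) It is within $\varepsilon$ of the flat metric in $C^1$ on the entire slices $t=\pm t_*$.*

*(3) If $d=3$, its energy and charge are within $\varepsilon$ of $\sum_IM_I$.*

*(4) If $d\ge6$, it extends to a causally geodesically complete vacuum spacetime which tends to the flat one as $t\to\pm\infty$.*

*Proof.* Choose nonzero constant traceless symmetric tensors $e^I_{ij}$, and set

$$
A^0_{ij}=\sum_If_I(|x-x_I|)\,e^I_{ij}\cos\theta .
$$

Here the $f_I$ are smooth radial functions supported in disjoint balls of radius less than $\varepsilon/2$. The source of $H(0,\cdot)$ is spherical in each ball. By Newton's theorem the $f_I$ can be normalized so that $H(0,\cdot)=H_\bullet$ outside the balls.

Under the free evolution (3), $A$ and its derivatives tend to zero uniformly as $|\tau|\to\infty$. The source of $H$ tends to zero uniformly and keeps a constant integral, so $H$ and $\nabla H$ tend to zero uniformly too. Choose $T$ so that all of these are much smaller than $\varepsilon$ at $\tau=\pm T$.

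Now take $g=g_n$ and $t_*=nT$. For large $n$, formula (4) gives statement (2). If $|t|\le1/\varepsilon$, then $|\tau|\le1/(n\varepsilon)$. Outside the balls, $A$ and $H-H_\bullet$ are then $O(1/n)$ together with their $x$- and $\theta$-derivatives, while a $t$-derivative brings a further factor $1/n$. This gives statement (1). Statements (3) and (4) are parts (i) and (ii) of Theorem 1. ∎

Nothing in these solutions is hidden behind a horizon. We may write

$$
g[H]=-\frac{dt^2}{1+H}+(1+H)\Big(du-\frac{dt}{1+H}\Big)^2+dx^idx^i ,
$$

and $H$ is bounded independently of $n$. So there is a speed $v>0$, independent of $n$, at which an observer can leave any event in any $x$-direction. For $d=3$, every event with $|t|\le t_*/2$ can signal to a distance $vt_*/2$. For $d\ge6$, every event can signal to arbitrarily large distances.

We can now return to the two questions left in [1]. Take $D=10$ and $d=3$. With constant dilaton, and vanishing two-form and gauge fields, our metrics solve the two-derivative heterotic field equations. The 35 components of $A_{ij}$ describe one spin two, five spin one and fifteen spin zero Kaluza-Klein states, all with $N_R=1/2$ and $N_L=1$. The polarizations $e^I_{ij}$ in Theorem 2 are arbitrary. So the spin two states, whose multiplets were set aside in [1], build the same black hole as the spin zero states. They already do so in pure five-dimensional gravity.

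As for interactions, the first equation in (3) is linear. Packets with velocities of order $1/n$ therefore pass through one another undeflected at leading order, even when $H\gg1$ where they overlap. The cancellation of forces characteristic of extreme black holes thus holds for the states themselves, in the full nonlinear theory and over the whole time in which a packet forms and spreads. The global theorem includes $D=11$, $d=9$, where (2) is the field of D0-branes.

These results have limits. They concern classical coherent states in the two-derivative theory, and say nothing about a single quantum or about states with $N_L>1$. The black hole is reached as a $C^1$ limit away from its singular centres, and no individual solution equals it. We have not treated $d=4,5$. For $d=3$ we have followed the solution until it is again as close to flat in $C^1$ as we please, but we have not proved that it exists for all later time.
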